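\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\BA}{\mathbf{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\CB}{\mathscr{B}}
\newcommand{\CD}{\mathscr{D}}
\newcommand{\CE}{\mathscr{E}}
\newcommand{\CH}{\mathscr{H}}
\newcommand{\CN}{\mathscr{N}}
\newcommand{\CP}{\mathscr{P}}
\newcommand{\CV}{\mathscr{V}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\eps}{\varepsilon}
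\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\CT}{CT}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\hgt}{ht}

\title[Linnik's problem for ternary forms]{Linnik's problem for ternary quadratic forms: secondary terms and the true error exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every non-degenerate integral ternary quadratic form $F$ and every $N$, we count the solutions of $F(x)=m_0N$ of size $\sqrt N$ under arbitrary local conditions, with a power saving. The main term is twice the Tamagawa measure restricted to the Brauer--Manin set or, if the quadric is split, a logarithmically weighted Tamagawa measure plus a regularised sum over its rational lines. For $N=p_0^{2h}$ the error is $O(N^{1/4+\eps})$ when $F$ is definite, which is optimal, and $O(N^{39/128+\eps})$ in general. For good $p_0$ we identify the true exponent in terms of Hecke eigenvalues at $p_0$.
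\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a non-degenerate integral ternary quadratic form $F(x)=\langle x,x\rangle$ of determinant $\Delta_F$, and an integer $m_0\neq0$. Given $w\in C_c^\infty(\BR^3)$, $L\in\BN$ and $\bl_N\in\BZ^3$, Linnik's problem \cite{Linnik} asks for the behaviour of
\[
\Gamma_w(N):=\sum_{\substack{x\in\BZ^3,\ F(x)=m_0N\\ x\equiv\bl_N\bmod L}}w\Big(\frac{x}{\sqrt N}\Big).
\]
Huang \cite{HuangII} applied the circle method to the case
\begin{equation}\label{eq:Np0}
N=p_0^{2h},\qquad \bl_N=p_0^h\bl,\qquad p_0\nmid L,
\end{equation}
where $p_0$ is a fixed prime. This case quantifies strong approximation off $p_0$. He found a main term of order $\sqrt N\log N$ or $\sqrt N$, according as $-m_0\Delta_F$ is a square or not, a further term $a_h\sqrt N$ or $b_h\sqrt N$, and an error $O(\sqrt N(\log N)^{-A})$ for a small $A>0$. The nature of the bounded sequences $a_h,b_h$ was left open, with the prediction that $b_h$ reflects the Brauer--Manin obstruction. General $N$ were not treated.

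In this article we evaluate both sequences and obtain a power saving. We also remove the restriction on $N$ and, for square $N$, let the local conditions shrink.

Two standard exponents occur. If $F$ is definite, put $\theta=0$. Otherwise let $\theta\leqslant7/64$ be any admissible exponent towards the Ramanujan conjecture for $\mathrm{GL}_2/\BQ$ at the finite places; $7/64$ is admissible by Kim--Sarnak \cite{Kim}. Let $\beta\geqslant 0$ be such that
\begin{equation}\label{eq:beta}
\BL(\tfrac12,\pi\otimes\chi)\ll_\eps C(\pi)^{O_\eps(1)}q^{\beta+\eps}
\end{equation}
for all quadratic characters $\chi$ of conductor $q$ and all cuspidal or unitary Eisenstein representations $\pi$ of $\PGL_2/\BQ$, of analytic conductor $C(\pi)$. One may take $\beta=3/8$ by Burgess and Blomer--Harcos \cite{BH}, and $\beta=1/3$ by Nelson \cite[Theorem 1.1]{Nelson}, who extended the work of Conrey--Iwaniec \cite{CI}.

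\subsection{Main results on $\BZ[1/p_0]$-points}
Let $X_m$ be the quadric $(F=m)$, and let $\mu_v$ be the measure $|\mathrm dx/\mathrm dF|_v$ on the smooth locus of $X_m(\BQ_v)$. Thus $\mu_\infty$ computes the singular integral and $\mu_p$ the $p$-adic densities. For $m\neq0$ let $\chi$ be the primitive character attached to $\BQ(\sqrt{-m\Delta_F})$, with local components $\chi_v=(\,\cdot\,,-m\Delta_F)_v$. We call $X_m$ \emph{split} if $\chi$ is trivial. The Tamagawa measure on $X_m(\BA)$ is
\[
\tau:=\BL^*\prod_v\tau_v,\qquad \tau_\infty:=\mu_\infty,\qquad \tau_p:=\Big(1-\frac{\chi(p)}p\Big)\mu_p,
\]
where $\BL^*=1$ in the split case and $\BL^*=\BL(1,\chi)$ otherwise. We always assume that there is a point $x_0\in X_m(\BQ)$. If there is none, then $X_m(\BA)=\varnothing$ and all our counts and main terms are zero.

If $X_m$ is not split, put
\[
\xi_v(x):=\chi_v\big(mF(x+x_0)\big),\qquad \xi:=\prod_v\xi_v,
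\]
extended by continuity. This evaluates the generator of $\operatorname{Br}X_m/\operatorname{Br}\BQ$, so $\{\xi=1\}$ is the Brauer--Manin set \cite[\S5.6, \S5.8]{CTX}.

If $X_m$ is split and $x\in X_m(\BQ_v)$, the plane $x^\perp$ has a basis of isotropic vectors $e_+,e_-$ with $F(e_++e_-)=-4m$. They are the directions of the two lines of $X_m$ through $x$. Put
\[
H_v(x):=(\|e_+\|_v\|e_-\|_v)^{1/2},\qquad H:=\prod_vH_v,
\]
with the Euclidean norm at $\infty$ and the maximum norm at $p$. We write a rational line $\ell\subset X_m$ as $x_\ell+\BQ e_\ell$, with $e_\ell\in\BZ^3$ primitive.

Now assume \eqref{eq:Np0} and take $m=m_0$. On the adelic points off $p_0$ put
\[
\Phi':=w\otimes\bigotimes_{p\neq p_0}\one_{\bl+L\BZ_p^3},\qquad
\tau':=\BL^*\Big(1-\frac{\chi(p_0)}{p_0}\Big)\prod_{v\ne p_0}\tau_v .
\]
Let $\sigma_0:=\mu_{p_0}(X_0(\BZ_{p_0}))$ be the density of the cone. Then $\mathfrak c:=\sigma_0\tau'(\Phi')$ is the product of the singular integral and the singular series. We write $\CT$ for the constant term of a Laurent series.

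\begin{theorem}\label{thm:split}
Assume \eqref{eq:Np0} and $-m_0\Delta_F=\square$. Uniformly in $L$ and $\bl$,
\[
\Gamma_w(N)=\mathfrak c\sqrt N\log\sqrt N+\mathfrak a\sqrt N+O_\eps\big(N^{\frac14+\frac\theta2}(NL)^\eps\big),
\]
where $\mathfrak a$ is independent of $h$ and equals
\[
\sigma_0\tau'\Big(\Phi'\sum_{v\neq p_0}\log H_v\Big)-\frac{\mathfrak c\log p_0}{p_0-1}
+\CT_{s=0}\sum_{\ell}\|e_\ell\|_\infty^{-s}\int_{\BA^{p_0}}\Phi'(x_\ell+ue_\ell)\dd u .
\]
\end{theorem}

\begin{theorem}\label{thm:nonsplit}
Assume \eqref{eq:Np0} and $-m_0\Delta_F\neq\square$. Uniformly in $L$ and $\bl$,
\[
\Gamma_w(N)=\big(\mathfrak c+\chi(p_0)^h\mathfrak b\big)\sqrt N+O_\eps\big(N^{\frac14+\frac\theta2}(NL)^\eps\big),
\]
where
\[
\mathfrak b:=\sigma_0^\xi\,\tau'\Big(\Phi'\prod_{v\neq p_0}\xi_v\Big),\qquad
\sigma_0^\xi:=\int_{X_0(\BZ_{p_0})}\chi_{p_0}\big(2m_0\langle y,x_0\rangle\big)\dd\mu_{p_0}(y).
\]
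\end{theorem}

So $\mathfrak b$ is the product of local densities twisted by the Brauer class, which confirms Huang's prediction. The dependence on $h$ is real. For $F=x_1^2+x_2^2+x_3^2$, $m_0=1$, $L=4$ and $\bl=(1,2,2)$, one finds $\mathfrak b=-\mathfrak c\,(p_0+\chi(p_0))/(p_0+1)$. The leading constant then vanishes if $p_0\equiv1\bmod4$, and alternates between two values of ratio $p_0$ if $p_0\equiv3\bmod 4$ and $\mathfrak c\neq0$.

We next determine the true exponent. Let $G=\mathrm{SO}(F)$ and let $T$ be the stabiliser of $x_0$. Call a prime \emph{good} if it does not divide $8m_0\Delta_F$. For good $p_0$, let $\Pi$ be the set of infinite-dimensional cuspidal representations of $G(\BA)$ that are unramified at $p_0$ and have a non-zero period over $T(\BQ)\backslash T(\BA)$. For $\pi\in\Pi$, write the normalised Hecke eigenvalue as $\lambda_\pi(p_0)=\alpha+\alpha^{-1}$, with $|\alpha|=p_0^{\theta(\pi)}\geqslant1$. Put $\theta_0:=\sup_{\pi\in\Pi}\theta(\pi)$.

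\begin{theorem}\label{thm:sharp}
Let $p_0$ be good. Then $\Pi\neq\varnothing$. Consider the error term in Theorem \ref{thm:split} or \ref{thm:nonsplit} with $m_0d^2$ in place of $m_0$, for fixed data $(d,w,L,\bl)$ with $p_0\nmid dL$.
\begin{enumerate}
\item For all such data it is $O(N^{1/4+\theta_0/2}\log N)$.
\item For each $\pi\in\Pi$ there are data for which it is not $o(N^{1/4+\theta(\pi)/2})$.
\end{enumerate}
\end{theorem}

Hence the exponent $1/4$ cannot be lowered for any $F$, and Theorem \ref{thm:nonsplit} is optimal for definite $F$. For indefinite $F$ we do not reach $1/4$ unconditionally, and Theorem \ref{thm:sharp} says exactly what is missing. In the split case, for instance, Hecke's integral shows that the period condition means $\BL(\frac12,\pi)\neq0$. The bound $O(N^{1/4+\eps})$ for all data is then \emph{equivalent} to the Ramanujan conjecture at $p_0$ for all cusp forms on $\PGL_2$ that are unramified at $p_0$ and have non-zero central value.

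\subsection{General $N$ and shrinking local conditions}
For $\Phi\in C_c^\infty(X_m(\BA))$ define
\begin{equation}\label{eq:M}
M(\Phi):=\begin{cases}
\displaystyle\tau(\Phi\log H)+\CT_{s=0}\sum_{\ell}\|e_\ell\|_\infty^{-s}\int_{\BA}\Phi(x_\ell+ue_\ell)\dd u&\text{if $X_m$ is split},\\
\tau\big(\Phi\,(1+\xi)\big)&\text{otherwise}.
\end{cases}
\end{equation}
We shall see that the series converges for $\Re s>0$ and continues meromorphically past $s=0$. The sum $\Gamma_w(N)$ is the sum over $X_{m_0N}(\BQ)$ of $\Phi_N:=w(\cdot/\sqrt N)\otimes\one_{\bl_N+L\widehat\BZ^3}$. Put
\[
\CE_w(N;L,\bl_N):=\Gamma_w(N)-M(\Phi_N).
\]

\begin{theorem}\label{thm:all}
Let $N=tk^2$ be any positive integer, with $t$ square-free. For fixed $L$ and any $\bl_N$,
\[
\CE_w(N;L,\bl_N)\ll_\eps t^{\frac14+\frac\beta2}k^{\frac12+\theta}N^\eps .
\]
In particular the error is always $O_\eps(N^{5/12+\eps})$.
\end{theorem}

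The Ramanujan and Lindel\"of conjectures would give $O(N^{1/4+\eps})$ for every $N$. Our last result gives this strength unconditionally on average over the squares. Put $w_{z,\delta}(x):=w((x-z)/\delta)$ and fix a ball $\CB\subset\BR^3$. For $0<\delta\leqslant1$ let
\[
\CV(k):=\delta^{-3}\int_{\CB}\sum_{\bl\bmod L}\big|\CE_{w_{z,\delta}}(k^2;L,\bl)\big|^2\dd z .
\]

\begin{theorem}\label{thm:var}
Uniformly in $L$, $\delta$, $Y\geqslant 1$ and $k$ coprime to $L$, we have
\[
\CV(k)\ll_\eps k^{1+2\theta}(kL/\delta)^\eps,\qquad
\sum_{k\leqslant Y,\ (k,L)=1}\CV(k)\ll_\eps Y^2(YL/\delta)^\eps .
\]
Moreover $\CE_{w_{z,\delta}}(k^2;L,\bl)\ll_\eps k^{1/2+\theta}(kL/\delta)^\eps$ for every $z\in\CB$ and every $\bl$.
\end{theorem}

A neighbourhood of this shape is expected to contain about $k(\delta/L)^2$ points. The error is smaller than this for every neighbourhood if $L/\delta\leqslant k^{1/4-\theta/2-\eps}$, and in mean square if $L/\delta\leqslant k^{1/2-\theta-\eps}$. For definite $F$, and for all $F$ on average over $k$, the latter range extends essentially until there are as many neighbourhoods as points.

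\subsection{Methods of proof and comments}
We regard $\Gamma_w(N)$ as the value at the identity of a function on $G(\BQ)\backslash G(\BA)$. The central step is to remove the main term from this function equivariantly, leaving a square-integrable remainder. After that, split and non-split quadrics can be handled together. Hecke operators account for $k$, and Waldspurger's formula accounts for $t$.

For non-split quadrics this division of labour is classical. It goes back to Duke \cite{Duke}, Duke--Schulze-Pillot \cite{DSP} and Clozel--Ullmo \cite{CU}; see also \cite{ELMV}. Section \ref{se:t} carries out their method in the generality that we need. Benoist--Oh \cite{BO} obtain an unspecified power saving for $S$-integral points when $T$ is anisotropic. Our treatment of bad primes uses the wavefront idea of \cite{EM,BO}. Densities such as $1+\xi$ appear in Borovoi--Rudnick \cite{BR}, for a fixed equation and growing balls. The use of Hecke operators for mean-square statements follows \cite{LPS,GGN}.

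For split quadrics the closest work after \cite{HuangII} is that of Baier \cite{Baier}. He treats $x_1^2+x_2^2-x_3^2=N$ with parity conditions and weights depending only on $x_3$, and his aim is to make $x_3$ small. For fixed weights of that kind, his Hecke-theoretic argument already gives the exponents of Theorem \ref{thm:all}, with secondary terms for square $N$. In the different problem of a fixed split quadric and growing balls \cite{OS,HuangI}, Kelmer--Kontorovich \cite{KK} found that the secondary term is a regularised Eisenstein series. An archimedean analogue of the weight $\log H$ occurs in Zhang \cite{Zhang}. Our regularisation is modelled on Zagier's \cite{Zagier}.

To our knowledge, the new points are the split formula \eqref{eq:M} for arbitrary forms and local conditions, the evaluation of $a_h$ and $b_h$ at every prime $p_0$, the uniformity of Theorem \ref{thm:var} for all quadrics, and Theorem \ref{thm:sharp}.

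\subsection{Plan of the article}
The remainder is constructed in \S\ref{se:main}. Theorem \ref{thm:var} is proved in \S\ref{se:k} and Theorem \ref{thm:all} in \S\ref{se:t}. Theorems \ref{thm:split}--\ref{thm:sharp} are proved in \S\ref{se:p0}.

\subsection{Notation}
Implied constants may depend on $F,m_0,p_0,w,\CB,\eps$. We write $[G]=G(\BQ)\backslash G(\BA)$, with its probability measure, and $G(\BZ_p)=G(\BQ_p)\cap\mathrm{GL}_3(\BZ_p)$. The characters of $G(\BA)$ occurring in $L^2([G])$ are the $\eta\circ\spin$, where $\spin$ is the spinor norm and $\eta$ is a Hecke character with $\eta^2=1$. Let $L_0^2$ be their orthogonal complement. By cusp forms we mean those in $L^2_0$, and we identify cuspidal representations with their Jacquet--Langlands transfers. The group acts on functions on $X_m$ by $(g\Phi)(x)=\Phi(g^{-1}x)$.

Over a field where $F$ is isotropic, and over $\BZ_p$ for $p\nmid8\Delta_F$, there are \emph{standard coordinates} $(a,b,c)$ in which $F$ is a unit multiple of $b^2-4ac$. Then $X_m$ has an equation $b^2-4ac=D$, and $G=\PGL_2$ acts on binary quadratic forms by $g^{-1}x=(x\circ g)/\det g$. Let $B$ be the group of matrices $\sn(u)\sd(y)=\left(\begin{smallmatrix}y&u\\0&1\end{smallmatrix}\right)$. We have
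\begin{equation}\label{eq:action}
(\sn(u)\sd(y))^{-1}(a,b,c)=\big(ay,\ b+2au,\ (au^2+bu+c)/y\big).
\end{equation}

\section{Isolating the main term}\label{se:main}
Let $X=X_m$ with $m\in\BQ^\times$. For $\Phi\in C_c^\infty(X(\BA))$ put
\[
\Theta_\Phi(g):=\sum_{x\in X(\BQ)}\Phi(g^{-1}x),\qquad g\in[G].
\]
By the product formula, neither $\Theta_\Phi$ nor $M(\Phi)$ changes when $\Phi$ is transported by a rational dilation $X_m\to X_{mk^2}$.

\begin{proposition}\label{prop:R}
There is a linear map $\Phi\mapsto R_\Phi$ from $C_c^\infty(X(\BA))$ to the smooth vectors of $L_0^2$, commuting with $G(\BA)$ and with the Lie algebra of $G(\BR)$, such that $\Theta_\Phi-R_\Phi$ is orthogonal to all cusp forms and
\[
\Theta_\Phi(1)=M(\Phi)+R_\Phi(1).
\]
\end{proposition}

By Witt's theorem $G(\BQ)$ is transitive on $X(\BQ)$ and $G(\BA)$ is transitive on $X(\BA)$. The Tamagawa number of $G$ is $2$, and $\tau$ is the quotient of the Tamagawa measures of $G$ and $T$. Unfolding therefore gives, whenever the integrals converge absolutely,
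\begin{equation}\label{eq:unfold}
\int_{[G]}\Theta_\Phi\,\varphi=\frac12\,\tau(\Phi\,\CP\varphi),\qquad
\CP\varphi(g^{-1}x_0):=\int_{[T]}\varphi(g'g)\dd g'.
\end{equation}
Here $[T]=T(\BQ)\backslash T(\BA)$ carries the Tamagawa measure.

\subsection{Non-split quadrics}
In this case $[T]$ is compact of volume $2$, so $\Theta_\Phi$ is smooth with compact support. Let $R_\Phi$ be its projection to $L_0^2$.

The torus $T$ is the multiplicative group of $\BQ(\sqrt{-m\Delta_F})$ modulo scalars, and $\spin$ restricts to the norm. So $\CP(\eta\circ\spin)=0$ unless $\eta\in\{1,\chi\}$. The reflection in $x_0$ followed by the reflection in $x+x_0$ sends $x_0$ to $x$, and has spinor norm $mF(x+x_0)$. Hence $\xi_v(gx_0)=\chi_v(\spin g)$. It follows that $\CP1=2$ and $\CP(\chi\circ\spin)=2\xi$. By \eqref{eq:unfold},
\[
\Theta_\Phi=\tau(\Phi)+\tau(\Phi\xi)\,\chi\circ\spin+R_\Phi,
\]
which proves Proposition \ref{prop:R} in this case.

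\subsection{Split quadrics}\label{se:split}
Since $x_0^\perp$ is hyperbolic, we may take standard coordinates over $\BQ$ with $F=m(b^2-4ac)$ and $x_0=(0,1,0)$. Then $T=\{\sd(y)\}$. Put $e_0=(0,0,1)$, $e_1=(1,0,0)$ and $\bK=\mathrm{PO}_2(\BR)\times\PGL_2(\widehat\BZ)$.

We first work with the $\bK$-invariant norms $\|\cdot\|_v^\circ$, namely $(a^2+b^2/2+c^2)^{1/2}$ and $\max(|a|_p,|b|_p,|c|_p)$. Let $\|\cdot\|^\circ$ be their product and $H^\circ$ the corresponding version of $H$. For almost all $p$ these norms agree with the original ones. Put $\hgt(g):=1/\|g^{-1}e_0\|^\circ$, so that $\hgt(\sn(u)\sd(y)\kappa)=|y|$ for $\kappa\in\bK$. The quotient $[G]$ is covered by the Siegel set
\begin{equation}\label{eq:siegel}
g=\sn(u)\sd(y)\kappa,\qquad u,y\in\BR,\quad|u|\leqslant1,\quad y\geqslant\tfrac12,\quad\kappa\in\bK,
\end{equation}
on which the measure is proportional to $y^{-2}\dd u\dd y\dd\kappa$.

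\subsubsection*{Eisenstein series}
Let $I$ be the space of smooth functions on $G(\BA)$ with $f(\sn(u)\sd(y)g)=|y|f(g)$. For $f\in I$ and $\Re s>0$ put
\[
E(g,s,f):=\sum_{\gamma\in B(\BQ)\backslash G(\BQ)}f(\gamma g)\hgt(\gamma g)^s .
\]
We use the following standard facts \cite{GJ,Lapid}. The series continues meromorphically to a neighbourhood of $s=0$, continuously in $f$ for the $C^\infty$ topology. It has at most a simple pole at $0$, whose residue is the constant $r(f)=\frac3\pi\int_\bK f$. Its constant term $E^*(g,f):=\CT_{s=0}E(g,s,f)$ satisfies
\begin{equation}\label{eq:Egrowth}
E^*(g,f)=f(g)+O_f(\log(2+y))\quad\text{on \eqref{eq:siegel}}.
\end{equation}

If $\varrho$ is a smooth positive function on $B(\BA)\backslash G(\BA)$, expanding $\varrho^s$ gives
\begin{equation}\label{eq:rho}
\CT_{s=0}E(g,s,f\varrho^s)=E^*(g,f)+r(f\log\varrho).
\end{equation}
For $\varrho(g)=\hgt(gg')/\hgt(g)$ we have $E(gg',s,f)=E(g,s,(g'f)\varrho^s)$. Thus $r$ is $G(\BA)$-invariant, and $f\mapsto E^*(\cdot,f)$ is equivariant modulo constants.

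Let $\Omega_Y\subset[G]$ be the set where $\hgt(\gamma g)\leqslant Y$ for all $\gamma\in G(\BQ)$. It is right $\bK$-invariant. Averaging over $\bK$ reduces the integral of $E$ over $\Omega_Y$ to that of the classical Eisenstein series of level one. The known formula for the latter \cite{Zagier} gives, for $Y\geqslant1$,
\[
\int_{\Omega_Y}E(g,s,f)\dd g=r(f)\Big(\frac{Y^s}{s}-\frac{\Lambda(1+2s)}{\Lambda(2+2s)}\frac{Y^{-1-s}}{1+s}\Big),
\]
where $\Lambda$ is the completed zeta function. Hence
\begin{equation}\label{eq:Etrunc}
\int_{\Omega_Y}E^*(g,f)\dd g=r(f)\log Y+o(1)\qquad(Y\to\infty).
\end{equation}

\subsubsection*{The contribution of the lines}
Every line on $X$ has an isotropic direction, and those with direction $e_0$ are $(0,\pm1,*)$. Put
\[
f_\Phi:=f_\Phi^++f_\Phi^-,\qquad f^\pm_\Phi(g):=\int_\BA\Phi\big(g^{-1}(0,\pm1,c)\big)\dd c .
\]
By \eqref{eq:action}, $\Phi\mapsto f_\Phi^\pm$ are equivariant maps to $I$.

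Let $g$ be as in \eqref{eq:siegel}. The points $(a,b,c)$ contributing to $\Theta_\Phi(g)$ lie in a fixed lattice and satisfy $ay\ll1$. For large $y$ this forces $a=0$ and $b=\pm1$. Comparing the sum over $c$ with an integral gives $\Theta_\Phi(g)=f_\Phi(g)+O_\Phi(1)$. By \eqref{eq:Egrowth}, the function $\Theta_\Phi-E^*(\cdot,f_\Phi)$ is therefore square-integrable. Let $c(\Phi)$ be its mean, and define
\begin{equation}\label{eq:Rdef}
R_\Phi:=\Theta_\Phi-E^*(\cdot,f_\Phi)-c(\Phi).
\end{equation}
The difference $\Theta_\Phi-R_\Phi$ is orthogonal to cusp forms.

To compute $c(\Phi)$, apply \eqref{eq:unfold} with $\varphi=\one_{\Omega_Y}$, for $g$ in a compact set. A rational isotropic vector $e$ that is not proportional to $e_0$ or $e_1$ has $b\neq0$. Since $\sd(y)$ fixes $b$, the product formula gives $\|g^{-1}\sd(y)^{-1}e\|^\circ\gg1$ for all $y\in\BA^\times$. So for large $Y$, the condition $\sd(y)g\in\Omega_Y$ reads
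\[
\big(Y\|g^{-1}e_1\|^\circ\big)^{-1}\leqslant|y|\leqslant Y\|g^{-1}e_0\|^\circ .
\]
This subset of $\BQ^\times\backslash\BA^\times$ has measure $2\log Y+2\log H^\circ(g^{-1}x_0)$. Hence
\[
\int_{\Omega_Y}\Theta_\Phi=\tau(\Phi)\log Y+\tau(\Phi\log H^\circ).
\]
The difference between this and \eqref{eq:Etrunc} converges to $c(\Phi)$. Therefore
\begin{equation}\label{eq:cr}
r(f_\Phi)=\tau(\Phi),\qquad c(\Phi)=\tau(\Phi\log H^\circ).
\end{equation}

\subsubsection*{Equivariance}
The function $R_\Phi(\cdot\,g')-R_{g'\Phi}$ is constant and has mean zero, so it vanishes. Since $R_\Phi(g)$ is continuous in $\Phi$, we may differentiate in $g'$ to get $\CD R_\Phi=R_{\CD\Phi}$ for all $\CD$ in the enveloping algebra. In particular $R_\Phi$ is a smooth vector of $L^2([G])$.

If $\eta\neq1$, then $\eta_p\circ\spin$ is non-trivial on $T(\BQ_p)$ for some $p$. So no non-zero linear form on $C_c^\infty(G(\BQ_p)/T(\BQ_p))$ transforms by this character. Applying this to $\Phi\mapsto\langle R_\Phi,\eta\circ\spin\rangle$ shows that $R_\Phi\in L^2_0$.

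\subsubsection*{Return to the original norms}
Let $\varrho(e):=\prod_v\|e\|_v/\|e\|_v^\circ$ for isotropic $e$, viewed as a function on $B(\BA)\backslash G(\BA)$ through $e=g^{-1}e_0$. The series in \eqref{eq:M} is $E(1,s,f_\Phi\varrho^{-s})$.

The forms $\Phi\mapsto r(f_\Phi^\pm)$ are positive and invariant, hence multiples of $\tau$. They are interchanged by $x\mapsto-x$, so by \eqref{eq:cr} both equal $\tau/2$. Label the directions $e_\pm(x)$ according to the two rulings. Then $f_\Phi^\pm\log\varrho=f^\pm_{\Phi\log\varrho(e_\pm)}$, and so
\[
r(f_\Phi\log\varrho)=\tfrac12\tau\big(\Phi\log(\varrho(e_+)\varrho(e_-))\big)=\tau\big(\Phi\log(H/H^\circ)\big).
\]
By \eqref{eq:rho} and \eqref{eq:cr} we obtain $M(\Phi)=E^*(1,f_\Phi)+c(\Phi)$. In view of \eqref{eq:Rdef}, this completes the proof of Proposition \ref{prop:R}.\qed

\section{The square part of $N$}\label{se:k}
Let $\phi_{p,j}$ be the indicator function of $\{x\in X_m(\BQ_p):\|x\|_p\leqslant p^j\}$.

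\subsection{Good primes}
Let $\sT_p$ be the Hecke operator of degree $p+1$. It acts on the spherical vectors of $\pi$ by $p^{1/2}\lambda_\pi(p)$. The following is a local form of the classical relation of Eichler and Shimura.

\begin{lemma}\label{le:good}
Let $p\nmid8\Delta_F$ and $\ord_pm\in\{0,1\}$. The $G(\BZ_p)$-orbits on $X_m(\BQ_p)$ are the sets $\{\|x\|_p=p^j\}$ with $j\geqslant0$, and
\begin{equation}\label{eq:gen}
\sum_{j\geqslant0}\phi_{p,j}Z^j=\frac{1-\chi(p)Z}{1-\sT_pZ+pZ^2}\,\phi_{p,0}.
\end{equation}
\end{lemma}
\begin{proof}
Use standard coordinates over $\BZ_p$. Completing the square and applying $\sd(y)$ with $y\in\BZ_p^\times$ moves any $x$ of norm $p^j$ to $(a,0,-D/4a)$ with $a=p^{-j}$. Here $j\geqslant0$, because $\ord_pD\leqslant1$. By \eqref{eq:action}, the Hecke neighbours of this point are
\[
\big(a/p,\,0,\,-pD/4a\big)\quad\text{and}\quad\big(ap,\,2au,\,(au^2-D/4a)/p\big)\quad(0\leqslant u<p).
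\]
If $j\geqslant1$, one has norm $p^{j-1}$ and the others have norm $p^{j+1}$. If $j=0$, then $1+\chi(p)$ of them have norm $1$ and the others have norm $p$. Thus $\sT_p\phi_{p,0}=\phi_{p,1}+\chi(p)\phi_{p,0}$, and $\sT_p\phi_{p,j}=\phi_{p,j+1}+p\phi_{p,j-1}$ for $j\geqslant1$. These relations give \eqref{eq:gen}.
\end{proof}

Let $\sS_{p^j}$ be the coefficient of $Z^j$ in the fraction in \eqref{eq:gen}, and extend multiplicatively to $\sS_k$, for $k$ composed of such primes. On a constituent $\pi$ of $L_0^2$ it acts by
\begin{equation}\label{eq:Sk}
k^{1/2}\sum_{d\mid k}\frac{\mu(d)\chi(d)}{d^{1/2}}\lambda_\pi(k/d)\ll k^{1/2+\theta+\eps}.
\end{equation}
For definite $F$ the representation $\pi$ comes from a holomorphic form, and this is Deligne's bound \cite{Deligne}.

\subsection{Arbitrary primes}
Fix $p$ and $m\in\BQ_p^\times$. The map $F$ is a submersion on the unit sphere of $\BQ_p^3$. So for a locally constant function $f$ on that sphere and all large $j$,
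\begin{equation}\label{eq:shell}
\int_{\substack{x\in X_m(\BQ_p)\\ \|x\|_p=p^j}}f(p^jx)\dd\mu_p=p^j\int_{\substack{y\in X_0(\BQ_p)\\ \|y\|_p=1}}f(y)\dd\mu_p .
\end{equation}

Let $e_U$ denote averaging over a compact open subgroup $U\subset G(\BQ_p)$. If $G(\BQ_p)=\PGL_2(\BQ_p)$, the standard bound for matrix coefficients \cite[\S9.1]{Venkatesh} gives
\begin{equation}\label{eq:decay}
\|e_U\,\sd(y)\,e_{U'}\|_{L_0^2\to L^2_0}\ll_{U,U'}\max(|y|_p,|y|_p^{-1})^{-1/2+\theta+\eps}.
\end{equation}

\begin{lemma}\label{le:bad}
Fix $p$, $m$ and $U$. There are finitely many $\psi_i\in C_c^\infty(X_m(\BQ_p))$ with the following property. For $j\geqslant 0$, every $U$-invariant $\phi$ with $|\phi|\leqslant\phi_{p,j}$ can be written as $\sum_iA_i\psi_i$, where the $A_i$ lie in the Hecke algebra of $G(\BQ_p)$ and have norm $O(p^{j(1/2+\theta+\eps)})$ on $L_0^2$.
\end{lemma}
\begin{proof}
A bounded set meets finitely many $U$-orbits, and we may include their indicator functions among the $\psi_i$. This settles the case where $F$ is anisotropic over $\BQ_p$.

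Otherwise take standard coordinates and use the equivalent norm $\max(|a|,|b|,|c|)$. We may shrink $U$ to the principal congruence subgroup of $\PGL_2(\BZ_p)$ of some level $p^n$, $n\geqslant 1$. Put $x_a:=(a,0,-D/4a)$. By \eqref{eq:action},
\[
O_a:=(U\cap B)x_a=\{(a',b',c')\in X_m(\BQ_p):a'\in a(1+p^n\BZ_p),\ b'\in2ap^n\BZ_p\}.
\]
The set $O_1$ is compact and open, and $\sd(a)^{-1}O_1\subset O_a$ whenever $|a|\geqslant1$. Let $U'$ be a compact open subgroup stabilising $O_1$.

Let $x=(a,b,c)$ have large norm. From $b^2=D+4ac$ we get $\|x\|=\max(|a|,|c|)$ and $|b|\leqslant|2|\,\|x\|$. So we can complete the square, even for $p=2$, and write $x=\kappa x_{a'}$ with $\kappa\in\PGL_2(\BZ_p)$ and $|a'|=\|x\|$. As $\kappa$ normalises $U$, the element $g=\kappa\,\sd(a')^{-1}$ satisfies $gO_1\subset Ux$. The function $e_Ug\one_{O_1}$ is thus $U$-invariant, supported on $Ux$, and of integral $\mu_p(O_1)$. Hence
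\[
\one_{Ux}=\frac{\mu_p(Ux)}{\mu_p(O_1)}\,e_U\,g\,e_{U'}\one_{O_1}.
\]
Multiply by $\phi(x)$ and sum over the orbits of large norm. By \eqref{eq:decay} and \eqref{eq:shell}, the operator applied to $\one_{O_1}$ has norm
\[
\ll\int_{1\leqslant\|x\|\ll p^j}\|x\|^{-1/2+\theta+\eps}\dd\mu_p\ll p^{j(1/2+\theta+\eps)}.\qedhere
\]
\end{proof}

\subsection{Small neighbourhoods}
Now let $X=X_{m_0}$. Fix $\psi=\bigotimes_{p\in S_0}\psi_p$, where $S_0$ is a set of bad primes and $\psi_p\in C_c^\infty(X(\BQ_p))$. Let $L$ be coprime to these primes. Let $(W_z)_{z\in\CB}$ be a continuous family of smooth functions, with $W_z$ supported within $O(\delta)$ of $z$, $W_z\ll1$ and $\nabla W_z\ll\delta^{-1}$. Put
\begin{equation}\label{eq:Psi}
\Psi_{z,\bl}:=W_z\otimes\psi\otimes\bigotimes_{p\notin S_0}\one_{\bl+L\BZ_p^3}.
\end{equation}

\begin{lemma}\label{le:base}
We have $\displaystyle\delta^{-3}\int_\CB\sum_{\bl\bmod L}\|R_{\Psi_{z,\bl}}\|^2\dd z\ll(L/\delta)^\eps$.
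\end{lemma}
\begin{proof}
All the $\Psi_{z,\bl}$ are supported in one fixed compact set. A given point lies in the support for at most one $\bl$, and for a set of $z$ of volume $O(\delta^3)$. If $X$ is not split, the number of $x\in X(\BQ)$ with $g^{-1}x$ in that compact set is bounded uniformly in $g$, because $[T]$ is compact. Since $\|R_\Psi\|\leqslant\|\Theta_\Psi\|$, Cauchy's inequality gives the bound $O(1)$.

Let $X$ be split. We remove the Eisenstein series with a Hecke operator, as in the proof of the Manin--Drinfeld theorem. Choose a good prime $q\nmid L$ with $q\ll\log2L$, and put $A=q+1-\sT_q$. Then $A\phi_{q,0}=q\phi_{q,0}-\phi_{q,1}$. The operator $A$ annihilates the $G(\BZ_q)$-fixed vectors of $I$, so $f_{A\Psi}=0$ for $\Psi=\Psi_{z,\bl}$. On the $G(\BZ_q)$-fixed vectors of $L^2_0$ we have
\[
A\geqslant(q^{1/2+\theta}-1)(q^{1/2-\theta}-1)\gg1 .
\]
Hence $\|R_\Psi\|\ll\|R_{A\Psi}\|\leqslant\|\Theta_{A\Psi}\|$ by \eqref{eq:Rdef}. We claim that on the Siegel set \eqref{eq:siegel},
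\begin{equation}\label{eq:claim}
\delta^{-3}\int_\CB\sum_{\bl}|\Theta_{A\Psi_{z,\bl}}(g)|^2\dd z\ll q^{O(1)}\min(y,L/\delta).
\end{equation}
Integrating this against $y^{-2}\dd y$ proves the lemma.

The contributing points $(a,b,c)$ lie in $q^{-1}$ times a fixed lattice, and satisfy $a\ll1/y$, $b\ll1$, $c\ll y$. If $y\ll q$ there are $q^{O(1)}$ of them, and \eqref{eq:claim} follows as in the non-split case.

Otherwise they lie on the two lines $(0,\pm1,*)$, and there are $O(qy)$ of them. The integral points of a line occupy at most $L$ classes modulo $L$, and the $z\in\CB$ within $O(\delta)$ of a line have volume $O(\delta^2)$. So the set of $(z,\bl)$ with $\Theta_{A\Psi_{z,\bl}}(g)\neq0$ has measure $\ll\min(qy\delta^3,L\delta^2)$.

On each line the finite part of $A\Psi_{z,\bl}$ is a combination of indicator functions of arithmetic progressions, with coefficients of total size $O(q)$. The function $W_z$ has total variation $O(1)$ on any line. So its sum over each progression differs from the corresponding integral by $O(1)$. These integrals add up to $f_{A\Psi_{z,\bl}}(g)=0$. Thus $\Theta_{A\Psi_{z,\bl}}(g)\ll q$, and \eqref{eq:claim} follows.
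\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}
Dilating by $k^{-1}$ gives $\CE_{w_{z,\delta}}(k^2;L,k\bl)=R[w,z,\bl](1)$, where $R[w,z,\bl]$ denotes $R_\Phi$ for the function
\[
\Phi=w_{z,\delta}\otimes\bigotimes_{p\mid k}\phi_{p,\ord_pk}\otimes\bigotimes_{p\nmid k}\one_{\bl+L\BZ_p^3}
\]
on $X_{m_0}(\BA)$. We first pass from values to norms. Let $\CN$ be a small fixed ball around $1$ in $G(\BR)$. For $g\in\CN$, equivariance gives
\[
R[w,gz,\bl](1)=R[g^{-1}w,z,\bl](g).
\]
Apply Sobolev's inequality on $\CN$ to $g'\mapsto R[g'^{-1}w,z,\bl](g)$. This gives
\[
|R[w,gz,\bl](1)|^2\ll\sum_{\CD}\int_\CN|R[g'^{-1}\CD w,z,\bl](g)|^2\dd g',
\]
where $\CD$ runs over the monomials of degree at most $2$ in a basis of the Lie algebra. Sum over $\bl$, and integrate over $g\in\CN$ and over $z$ in a ball $\CB'\supset\CN^{-1}\CB$. The group $G(\widehat\BZ)$ permutes the classes $\bl$, so the sum over $\bl$ on the right is $G(\widehat\BZ)$-invariant in $g$. Its integral over $\CN$ is therefore bounded by a constant times its integral over $[G]$. We obtain
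\begin{equation}\label{eq:Vnorm}
\CV(k)\ll\sum_\CD\int_\CN\delta^{-3}\int_{\CB'}\sum_{\bl}\|R[w',z,\bl]\|^2\dd z\dd g',\qquad w':=g'^{-1}\CD w .
\end{equation}

Write $k=k_0k_1$, where $k_0$ is composed of bad primes and $k_1$ of good ones. By Lemmas \ref{le:good} and \ref{le:bad},
\[
R[w',z,\bl]=\sum_\psi A_\psi\,\sS_{k_1}R_{\Psi_{z,\bl}},\qquad\|A_\psi\|\ll k_0^{1/2+\theta+\eps}.
\]
Here $\psi$ runs over a subset of a fixed finite set, and $\Psi_{z,\bl}$ is given by \eqref{eq:Psi} with $W_z=w'_{z,\delta}$. The first bound of the theorem follows from \eqref{eq:Sk}, \eqref{eq:Vnorm} and Lemma \ref{le:base}.

For the second we use Iwaniec's bound $\sum_{n\leqslant Y}|\lambda_\pi(n)|^2\ll Y(YC(\pi))^\eps$; see \cite[\S19]{DFI}. Let $\mathscr C$ be the Casimir operator and $\nu$ its eigenvalue on $\pi$. The representations that occur satisfy
\[
C(\pi)\ll L^{O(1)}(1+|\nu|)\ll(L/\delta)^{O(1)}(1+\delta^4\nu^2).
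\]
So by \eqref{eq:Sk} and Cauchy's inequality, for $\Psi=\Psi_{z,\bl}$,
\[
\sum_{k_1\leqslant Y/k_0}\|\sS_{k_1}R_\Psi\|^2\ll(Y/k_0)^2(YL/\delta)^\eps\big(\|R_\Psi\|^2+\|R_{\delta^2\mathscr C\Psi}\|^2\big).
\]
Lemma \ref{le:base} applies to $\delta^2\mathscr C\Psi_{z,\bl}$ as well. Since $\sum_{k_0}k_0^{-1+2\theta+\eps}$ converges, the second bound follows.

Finally, $\delta\,\partial w_{z,\delta}/\partial z_i=-(\partial_iw)_{z,\delta}$. So Sobolev's inequality in $z$, on a ball of radius $\delta$, deduces the pointwise estimate from the first bound for $w$ and its derivatives of order at most $2$.\qed

\section{The square-free part of $N$}\label{se:t}
In this section $L$ is fixed. Let $S$ be a finite set of primes containing the divisors of $8Lm_0\Delta_F$. If $F$ is isotropic over $\BQ$, fix standard coordinates over $\BQ$ and enlarge $S$ so that they are standard over $\BZ_p$ for $p\notin S$. On $X=X_{m_0t}$, with $t$ square-free, consider
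\begin{equation}\label{eq:Psit}
\Psi=w(\cdot/\sqrt t)\otimes\bigotimes_{p\in S}\psi_p\otimes\bigotimes_{p\notin S}\phi_{p,0}.
\end{equation}
We assume that the $\psi_p$ have bounded values and bounded supports, and are invariant under compact open subgroups $U_p$, all independently of $t$. Put $U=\prod_{p\in S}U_p\prod_{p\notin S}G(\BZ_p)$.

\begin{proposition}\label{prop:t}
If $X$ is not split, then $\|R_\Psi\|^2\ll t^{1/2+\beta+\eps}$.
\end{proposition}

Let $\CD_0=1-\sum_i\CD_i^2$ be the usual elliptic operator on $G(\BR)$. We expand the $U$-invariant part of $L_0^2$ in eigenfunctions $\varphi$ of $\CD_0$, with eigenvalues $\nu_\varphi\geqslant1$. These are factorisable cusp forms of norm one and, if $F$ is isotropic, unitary Eisenstein series attached to orthonormal sections. For indefinite $F$ we take them to have pure $\mathrm{SO}_2$-weight. The representation $\pi$ containing $\varphi$ has $C(\pi)\ll\nu_\varphi$. By Weyl's law a large negative power of $\nu_\varphi$ is summable over the spectrum. We shall prove
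\begin{equation}\label{eq:coeff}
|\langle\varphi,\Theta_\Psi\rangle|^2\ll\nu_\varphi^{O(1)}\,t^{1/2+\eps}\,|\BL(\tfrac12,\pi\otimes\chi)|,
\end{equation}
with an exponent $O(1)$ independent of $w$. Replacing $w$ by $\CD_0^jw$ gains a factor $\nu_\varphi^{-2j}$. So the proposition follows from \eqref{eq:coeff}, \eqref{eq:beta} and Plancherel's formula.

We shall use that, for $p\in S$, the numbers $m_0t$ fall into finitely many classes modulo $(\BZ_p^\times)^2$. Up to dilation by a unit, only finitely many quadrics $X(\BQ_p)$ occur.

\subsection{Cusp forms}
For $p\notin S$ we have $\tau_p(X(\BZ_p))=1-p^{-2}$, whether or not $p\mid t$. Hence $\tau(|\Psi|)\ll t^{1/2}\BL(1,\chi)$. By \eqref{eq:unfold} it suffices to prove that, for $x$ in the support of $\Psi$,
\begin{equation}\label{eq:period}
|\CP\varphi(x)|^2\ll\nu_\varphi^{O(1)}\,t^{-1/2+\eps}\,\BL(1,\chi)^{-2}\,|\BL(\tfrac12,\pi\otimes\chi)| .
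\end{equation}

Factor the Tamagawa measure of $G$ so that $G(\BZ_p)$ has volume $1-p^{-2}$ for $p\notin S$. Give the stabiliser $T_v\subset G(\BQ_v)$ of $x_v$ the measure for which the quotient measure is $\tau_v$. The product of these measures is $\BL(1,\chi)$ times the Tamagawa measure. For $p\notin S$ the group $T_p\cap G(\BZ_p)$ has volume $1$, by Lemma \ref{le:good}.

Let $\Sigma$ consist of $\infty$, $S$ and the primes dividing $t$. Waldspurger's formula \cite{Waldspurger}, in the normalisation of \cite{II}, states that
\[
|\CP\varphi(x)|^2=\frac{C\,\zeta^\Sigma(2)\,\BL^\Sigma(\frac12,\pi)\,\BL^\Sigma(\frac12,\pi\otimes\chi)}{\BL(1,\chi)\,\BL^\Sigma(1,\chi)\,\BL^\Sigma(1,\pi,\mathrm{Ad})}\prod_{v\in\Sigma}\int_{T_v}\langle g\varphi_v,\varphi_v\rangle\dd g .
\]
Here $C$ is an absolute constant, the $\varphi_v$ are unit vectors, and the superscript $\Sigma$ removes the Euler factors in $\Sigma$. Restoring the finite ones costs $t^\eps$. By convexity and Hoffstein--Lockhart \cite{HL}, we have $\BL(\frac12,\pi)/\BL(1,\pi,\mathrm{Ad})\ll\nu_\varphi^{O(1)}$.

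For $p\mid t$ with $p\notin S$, the ramified torus $T_p$ has volume $2$, so the local integral is at most $2$. For $v\in S\cup\{\infty\}$, the torus $T_v$ is conjugate to one of finitely many tori by an element of a fixed compact set. If it is not compact, the matrix coefficient is uniformly integrable on it, by \eqref{eq:decay} and its archimedean analogue with exponent $7/64$. So the integrals at $p\in S$ are $O(1)$. At $\infty$, dilation by $\sqrt t$ multiplies $\mu_\infty$ by $t^{1/2}$, hence the measure on $T_\infty$ by $t^{-1/2}$. That integral is therefore $\ll t^{-1/2}\nu_\varphi^{O(1)}$. This proves \eqref{eq:period}.

\subsection{Eisenstein series}
Let $\varphi$ be attached to the section $\sn(u)\sd(y)\kappa\mapsto\omega(y)|y|^sf(\kappa)$, where $\|f\|_{L^2(\bK)}=1$. Here $\omega$ lies in a fixed finite set of Hecke characters of finite order. As $D$ is not a square, $B(\BQ)$ acts simply transitively on $X(\BQ)$. Unfold with the base point $(1,0,-D/4)$. For $\Re s>1$, the pairing $\langle\varphi,\Theta_\Psi\rangle$ is an absolute constant times
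\[
\int_\bK f(\kappa)\int_{\BA^\times}\int_\BA\overline{\kappa\Psi}\Big(y,\,2u,\,\frac{u^2-D/4}{y}\Big)\,\omega(y)|y|^{s-1}\dd u\dd^\times y\dd\kappa .
\]
At $p\notin S$ the inner double integral has the factor
\[
\sum_{j\geqslant0}\#\{u\bmod p^j:4u^2\equiv D\}\,\frac{\omega(p)^j}{p^{js}}=\frac{1+\omega(p)p^{-s}}{1-\omega\chi(p)p^{-s}} .
\]
The product of these is $\BL^S(s,\omega)\BL^S(s,\omega\chi)/\BL^S(2s,\omega^2)$.

At $v\in S\cup\{\infty\}$ the factor is a fixed multiple of $\int_{X(\BQ_v)}\overline{\kappa\Psi_v}\,\omega_v(a)|a|_v^{s-1}\dd\mu_v$. This converges absolutely for $\Re s>0$, since $a$ is a local coordinate on $X$ near $a=0$. On $\Re s=\frac12$ it is $O(1)$ for $v\in S$, and $O(t^{1/4})$ for $v=\infty$ by dilation.

Since $\Theta_\Psi$ has compact support, the identity continues to $\Re s=\frac12$. There $\BL(s,\omega)/\BL(2s,\omega^2)\ll|s|^{O(1)}$ and $|\BL(s,\omega\chi)|^2=\BL(\frac12,\pi\otimes\chi)$. This gives \eqref{eq:coeff} and completes the proof of Proposition \ref{prop:t}.\qed

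\subsection{Proof of Theorem \ref{thm:all}}
Dilating by $k^{-1}$, the error equals $R_\Phi(1)$ for the function
\[
\Phi=w(\cdot/\sqrt t)\otimes\bigotimes_{p\in S}\one_{k^{-1}(\bl_N+L\BZ_p^3)}\otimes\bigotimes_{p\notin S}\phi_{p,\ord_pk}
\]
on $X_{m_0t}(\BA)$. It is invariant under the principal congruence subgroup of level $L$ in $G(\widehat\BZ)$. By Sobolev's inequality, $R_\Phi(1)\ll\sum_{\deg\CD\leqslant2}\|R_{\CD\Phi}\|$. Each $\CD\Phi$ has the same shape as $\Phi$, with $\CD w$ in place of $w$.

Apply Lemma \ref{le:good} outside $S$. At each $p\in S$ apply Lemma \ref{le:bad} to the finitely many quadrics that occur. By \eqref{eq:Sk} we get $\|R_{\CD\Phi}\|\ll k^{1/2+\theta+\eps}\max_\Psi\|R_\Psi\|$, with $\Psi$ of the form \eqref{eq:Psit}. If $X_{m_0t}$ is not split, Proposition \ref{prop:t} finishes the proof. It is split for at most one $t$. For that value $\Psi$ ranges over a fixed finite set, so $\|R_\Psi\|\ll1$.\qed

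\section{Counting $\BZ[1/p_0]$-points}\label{se:p0}
Write $p=p_0$ and $X=X_{m_0}$. Under \eqref{eq:Np0} we have $\Gamma_w(N)=\Theta_{\Phi_h}(1)$, where $\Phi_h:=\Phi'\otimes\phi_{p,h}$.

\subsection{Proof of Theorems \ref{thm:split} and \ref{thm:nonsplit}}
Theorem \ref{thm:var} with $z=0$ and $\delta=1$ gives the required bound for $R_{\Phi_h}(1)$. We show that $M(\Phi_h)$ equals the stated main term up to $O(1)$, uniformly in $L$.

The part of the cone $X_0(\BQ_p)$ of norm $p^j$ has measure $(1-p^{-1})\sigma_0p^j$ for every $j\in\BZ$. By \eqref{eq:shell},
\begin{equation}\label{eq:vol}
\mu_p(\phi_{p,h})=\sigma_0p^h+O(1).
\end{equation}

Suppose that $X$ is split, and use the coordinates of \S\ref{se:split}. By the Iwasawa decomposition every $x\in X(\BQ_p)$ equals $\kappa(0,1,u)$ with $\kappa\in\PGL_2(\BZ_p)$. We may then take $e_+=\kappa(0,0,1)$ and $e_-=\kappa(1,2u,u^2)$. For large $|u|_p$ we have $\|x\|_p=|u|_p\|e_+\|_p$ and $\|e_-\|_p=|u|_p^2\|e_+\|_p$. So $H_p(x)=\|x\|_p$ outside a compact set, and
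\begin{align*}
\mu_p(\phi_{p,h}\log H_p)&=(1-p^{-1})\sigma_0\sum_{j\leqslant h}jp^j\log p+O(1)\\
&=\sigma_0p^h\Big(h-\frac1{p-1}\Big)\log p+O(1).
\end{align*}
Every line on $X$ contains a point $\kappa(0,\pm1,0)$ of bounded $p$-adic norm, and $\|e_\ell\|_p=1$. So for all large $h$, simultaneously for all $\ell$,
\[
\int_{\BQ_p}\phi_{p,h}(x_\ell+ue_\ell)\dd u=p^h .
\]
Inserting these two formulas and \eqref{eq:vol} in \eqref{eq:M} proves Theorem \ref{thm:split}.

Suppose that $X$ is not split. For $x=p^{-j}y$ with $\|y\|_p=1$ we have
\[
\xi_p(x)=\chi_p(p)^j\,\chi_p\big(2m_0(p^jm_0+\langle y,x_0\rangle)\big).
\]
If $\chi_p\neq1$, then $x_0^\perp$ is anisotropic over $\BQ_p$. So $\langle y,x_0\rangle$ is bounded away from $0$ for $y$ near the cone, and the term $p^jm_0$ may be dropped for large $j$. By \eqref{eq:shell} and the homogeneity of the cone,
\[
\mu_p(\phi_{p,h}\,\xi_p)=\chi_p(p)^hp^h\sigma_0^\xi+O(1).
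\]
If $\chi_p=1$, this is just \eqref{eq:vol}. For unramified $\chi_p$ we have $\chi_p(p)=\chi(p)$. For ramified $\chi_p$, dilating $y$ by units shows that $\sigma_0^\xi=0$. Together with \eqref{eq:vol} and \eqref{eq:M}, this proves Theorem \ref{thm:nonsplit}.\qed

\subsection{Proof of Theorem \ref{thm:sharp}}
We now allow any $\Phi'\in C_c^\infty(X(\BA^p))$ in the definition of $\Phi_h$. Such a function is a finite linear combination of those obtained from data $(d,w,L,\bl)$ by dilating by $d^{-1}$. By the previous subsection, the error term for such data is $R_{\Phi_h}(1)+O(1)$. So it is enough to prove (1) and (2) for the sequences $R_{\Phi_h}(1)$.

Fix a compact open subgroup of the finite adelic group that contains $G(\BZ_p)$ and stabilises $\Phi_0$. Let $\CH$ be the Sobolev space of order $2$ of its fixed vectors in $L_0^2$. Evaluation at $1$ is continuous on $\CH$. The operator $\widetilde\sT:=p^{-1/2}\sT_p$ is bounded and self-adjoint on $\CH$.

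\subsubsection*{The upper bound}
By \eqref{eq:unfold} and Proposition \ref{prop:R}, the cuspidal components of $R_{\Phi_0}$ belong to $\Pi$. The continuous spectrum is tempered. By the formula in \eqref{eq:Sk},
\[
R_{\Phi_h}(1)\ll\|\sS_{p^h}R_{\Phi_0}\|_\CH\ll(h+1)p^{h(1/2+\theta_0)},
\]
which is (1).

\subsubsection*{The set $\Pi$ is not empty}
Choose a good prime $q\neq p$ with $\chi(q)=1$ and $x_0\in X(\BZ_q)$. Then $X(\BF_q)$ is the quotient of $\PGL_2(\BF_q)$ by a split torus. A cuspidal representation of $\PGL_2(\BF_q)$ restricts to the regular representation of that torus, so it occurs in the functions on $X(\BF_q)$. Take a vector in it that is non-zero at $x_0$, and pull it back to $X(\BZ_q)$.

Complete this to a $G(\BZ_p)$-invariant function $\Phi$ with $\Phi(x_0)\neq0$. Shrinking the archimedean support, we may assume that $\Phi$ vanishes at all other rational points. Then $\Theta_\Phi(1)\neq0$. The chosen $G(\BZ_q)$-type occurs in no character and in no principal series representation. Hence $f_\Phi=0$ in the split case, and in all cases $\Theta_\Phi$ is a non-zero element of the cuspidal part of $L_0^2$. By \eqref{eq:unfold} its components belong to $\Pi$.

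\subsubsection*{The lower bound}
Let $\pi\in\Pi$. The map $\CP$ is equivariant and non-zero on $\pi$, hence injective. So by \eqref{eq:unfold} there is a $G(\BZ_p)$-invariant $\Phi$ such that $R_\Phi$ has a non-zero projection to $\pi$. By Lemma \ref{le:good}, $\Phi$ is a combination of powers of $\sT_p$ applied to functions $\Phi'\otimes\phi_{p,0}$. We may therefore assume that $\Phi=\Phi_0$.

Let $P$ be the orthogonal projection to the $\lambda_\pi(p)$-eigenspace of $\widetilde\sT$. Then $PR_{\Phi_0}$ is a non-zero smooth function. Weak approximation gives $G(\BA)=G(\BQ)G(\BA^p)G(\BZ_p)$. After translating $\Phi'$ by an element of $G(\BA^p)$, we may thus assume that $(PR_{\Phi_0})(1)\neq0$.

By \eqref{eq:gen}, for small $Z\neq 0$,
\begin{equation}\label{eq:res}
\sum_{h\geqslant0}\frac{R_{\Phi_h}(1)}{p^{h/2}}Z^h=\frac{1-\chi(p)p^{-1/2}Z}{Z}\Big((Z+Z^{-1}-\widetilde\sT)^{-1}R_{\Phi_0}\Big)(1).
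\end{equation}
Suppose that $R_{\Phi_h}(1)=o(p^{h/2}|\alpha|^h)$. Then the left side is holomorphic for $|Z|<|\alpha|^{-1}\leqslant1$. For non-real $Z$ in this disc, $Z+Z^{-1}$ is not real, so \eqref{eq:res} persists there.

Take $Z=\alpha^{-1}(1-\rho e^{i\pi/4})$ and let $\rho\to0^+$. The left side of \eqref{eq:res} is $o(1/\rho)$. Put
\[
\varpi:=Z+Z^{-1}-\lambda_\pi(p)=(\alpha-\alpha^{-1})e^{i\pi/4}\rho+i\alpha\rho^2+O(\rho^3).
\]
The number $\alpha-\alpha^{-1}$ is real or purely imaginary, and vanishes only if $\alpha=\pm1$. In every case $\varpi\ll\rho$ and $|\Im\varpi|\gg|\varpi|$. By the spectral theorem and dominated convergence, $\varpi(\lambda_\pi(p)+\varpi-\widetilde\sT)^{-1}$ tends strongly to $P$ on $\CH$. Multiplying \eqref{eq:res} by $\varpi$ and passing to the limit gives
\[
0=\big(\alpha-\chi(p)p^{-1/2}\big)(PR_{\Phi_0})(1).
\]
This is impossible, since $|\alpha|\geqslant1$. As $p^{h/2}|\alpha|^h=N^{1/4+\theta(\pi)/2}$, assertion (2) follows.\qed

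\end{document}
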